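# A short proof of the size Ramsey bounds for directed paths

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $r_e(\overrightarrow{P_n},q+1)$ be the fewest edges in an oriented graph that contains a monochromatic directed path on $n$ vertices however its edges are colored with $q+1$ colors. Ben-Eliezer, Krivelevich and Sudakov determined this number up to a polylogarithmic factor for each fixed $q\ge 1$. We give short, self-contained proofs of both of their bounds. The lower bound comes from summing one inequality along a greedy partition, and the upper bound from placing the vertices in a grid and counting dyadic cubes. For $q\ge2$ the two arguments match, and show that
$$r_e(\overrightarrow{P_n},q+1)=\Theta\big(n^{2q}(\log n)^{2/(q+1)}\big).$$

## 1 Introduction

The notation $G\to(H)_q$ means that no $q$-coloring of the edges of $G$ avoids a monochromatic copy of $H$. The least number of edges in such a graph $G$ is the size Ramsey number $r_e(H,q)$, introduced by Erdős, Faudree, Rousseau and Schelp [5]. For undirected paths and fixed $q$ it grows linearly, by a theorem of Beck [1].

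**Oriented graphs.** Let $\overrightarrow{P_n}$ be the directed path on $n$ vertices. If the host graph may have antiparallel edges, its two-color size Ramsey number is $\Theta(n^2)$, by results of Raynaud [9] and Reimer [10]. In this paper hosts are oriented, so antiparallel edges are forbidden. The main theorem of Ben-Eliezer, Krivelevich and Sudakov [2, Theorems 1 and 2] states that for fixed $q\ge1$ and large $n$,
$$\frac{c_1(q)\,n^{2q}(\log n)^{1/q}}{(\log\log n)^{(q+2)/q}}\le r_e(\overrightarrow{P_n},q+1)\le c_2\,n^{2q}(\log n)^2, \tag{1.1}$$
where $c_2$ is absolute. It also states that a random tournament on $\Theta(n^q\log n)$ vertices attains the upper bound with high probability.

Bucić, Letzter and Sudakov [3] removed one factor of $\log n$ from the upper bound by a longer argument. Letzter and Sudakov [8] proved the matching lower bound $\Omega(n^2\log n)$ for two colors and sketched its extension to more colors. We begin with a shorter, complete proof of their bound.

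**Theorem 1.** *For each $q\ge1$ there is $c=c(q)>0$ such that*
$$r_e(\overrightarrow{P_n},q+1)\ge c\,n^{2q}(\log n)^{2/(q+1)}.$$

Our upper bound is the following.

**Theorem 2.** *Let $\lambda=\log n$ if $q=1$, and $\lambda=(\log n)^{1/(q+1)}$ if $q\ge2$. There is $C=C(q)$ such that a random tournament $T_N$ on $N\ge Cn^q\lambda$ vertices satisfies $T_N\to(\overrightarrow{P_n})_{q+1}$ with high probability. Consequently,*
$$r_e(\overrightarrow{P_n},q+1)\le C^2n^{2q}\lambda^2 .$$

These two theorems imply the main theorem of [2] in full. Indeed, $2/(q+1)\ge1/q$, and $C(q)\lambda\le C(1)\log n$ for large $n$, so $c_2=C(1)^2$ works for every $q$. For $q\ge2$ they determine the order of magnitude. Letzter and Sudakov [8] suggested that their lower bound might be tight in this range, and we know of no earlier proof that it is.

The lower bound keeps the exchange step of Erdős and Szemerédi [6], which was adapted to this problem in [2, 8]. Those proofs discard vertices according to degree, derive a density-dependent bound on the size of an acyclic set, apply it in dyadic stages, and treat a remainder separately. We replace all of this by one inequality, valid at every step of the greedy partition.

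The upper bound takes a different route from earlier proofs. The proof in [2] finds paths by depth-first search, closes them into cycles, applies Raynaud's theorem to an auxiliary digraph of cycles, lifts the resulting path in two cases, and inducts on the number of colors. The proof in [3] also joins cycles using Raynaud's theorem. We need none of these steps. We take one spanning forest per color, of the kind introduced by El Sahili and Kouider [4], and use only that a vertex has at most one ancestor at each depth. The only result we quote without proof is Hoeffding's inequality.

**Organization of the paper.** Section 2 contains notation and two known facts, with their proofs. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 has some closing remarks.

As in [2], $q$ is fixed and $n$ is sufficiently large. Implicit constants depend only on $q$. We write $\log$ for the binary logarithm and $\ln$ for the natural one.

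## 2 Preliminaries

Paths and cycles are directed, and $uv$ denotes an edge from $u$ to $v$. Two vertices are *neighbors* if an edge joins them in either direction. A vertex set is *acyclic* if it spans no cycle. We write $e(A,B)$ for the number of edges directed from $A$ to $B$. The first fact is folklore.

**Lemma 2.1.** *Among any $2^j$ vertices of an oriented graph there is an acyclic set of size $j+1$.*

*Proof.* The case $j=0$ is clear. For $j\ge1$ fix one of the vertices, $v$. Among the other $2^j-1$, either at least $2^{j-1}$ send no edge to $v$, or at least $2^{j-1}$ receive no edge from $v$. By induction these contain an acyclic set of size $j$, to which we add $v$. □

An *out-forest* is a disjoint union of rooted trees with all edges directed away from the roots. The *depth* of a vertex $u$ is the number of edges on the path from its root to $u$. The other vertices of this path are the *ancestors* of $u$. Thus $u$ has exactly one ancestor at each depth smaller than its own, and no other ancestors. The second fact is due to El Sahili and Kouider [4].

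**Lemma 2.2.** *Every digraph has a spanning out-forest with the following property: if $uv$ is an edge of the digraph and $u$ is at least as deep as $v$, then $v$ is an ancestor of $u$.*

*Proof.* Choose a spanning out-forest with the largest sum of depths, and suppose that the property fails for $uv$. Delete the forest edge entering $v$, if there is one, and add $uv$. Since $v$ is not an ancestor of $u$, the result is an out-forest. The depth of $v$ has increased and no depth has decreased, a contradiction. □

## 3 Lower bound

We first partition an oriented graph into few acyclic sets without long paths, and then turn the partition into an edge coloring.

### 3.1 Sparse graphs split into few shallow sets

Call a vertex set *$\ell$-shallow* if it is acyclic and spans no path on more than $\ell$ vertices. This slightly relaxes the "special sets" of [8].

**Lemma 3.1.** *Let $G=(V,E)$ be an oriented graph with $m\ge2$ edges and no isolated vertices, and let $\ell=\lfloor\log 4m\rfloor$. Then $V$ can be partitioned into $O(\sqrt m/\log m)$ sets that are $\ell$-shallow.*

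*Proof.* Note that $|V|\le2m$. Set $V_1=V$. While $V_i$ is nonempty, let $U_i$ be a largest $\ell$-shallow subset of $V_i$, and set $V_{i+1}=V_i\setminus U_i$. This gives a partition $U_1,\dots,U_K$. Write $N_i=|V_i|$.

Fix $i$. For $w\in V_{i+1}$ let $S_w$ be the set of neighbors of $w$ in $U_i$, and for $w\in U_i$ let $S_w=\{w\}$. We claim that *each $S\subseteq U_i$ equals $S_w$ for at most $2^{|S|}$ vertices $w\in V_i$.*

Otherwise at least $2^{|S|}$ such vertices lie in $V_{i+1}$. By Lemma 2.1 they contain an acyclic set $W$ of size $|S|+1$, and $|W|\le\ell$ because $2^{|S|}\le 2m$. No edge joins $W$ to $U_i\setminus S$. Hence $(U_i\setminus S)\cup W$ is $\ell$-shallow and larger than $U_i$, a contradiction.

Put $D_i=\sum_{w\in V_i}|S_w|$. For any $p>0$, the AM–GM inequality and the claim give
$$N_i\,p^{D_i/N_i}\le\sum_{w\in V_i}p^{|S_w|}\le\sum_{S\subseteq U_i}(2p)^{|S|}=(1+2p)^{|U_i|}\le e^{2p|U_i|}.$$
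Taking $p=e^{-N_i/\sqrt m}$ yields
$$\ln N_i\le \frac{D_i}{\sqrt m}+2|U_i|\,e^{-N_i/\sqrt m}. \tag{3.1}$$

Now sum (3.1) over $i$. The number $D_i$ is $|U_i|$ plus the number of edges joining $U_i$ and $V_{i+1}$, so $\sum_iD_i\le|V|+m\le3m$. Since $|U_i|=N_i-N_{i+1}$, we also have
$$\sum_i|U_i|\,e^{-N_i/\sqrt m}\le\sum_{j\ge1}e^{-j/\sqrt m}\le\sqrt m .$$
Finally, $N_1,\dots,N_K$ are distinct positive integers. Therefore
$$\tfrac12K\ln K\le\ln K!\le\sum_i\ln N_i\le5\sqrt m,$$
which gives $K=O(\sqrt m/\log m)$. □

### 3.2 From shallow sets to an edge coloring

The next lemma combines the two colorings of [2, Section 3.2] into a single labeling.

**Lemma 3.2.** *Let $s\ge2$ and $t\ge1$ be integers. Suppose that the vertices of $G$ are partitioned into at most $t^q$ sets, each of them $s^{q+1}$-shallow. Then $G$ has an edge coloring with $q+1$ colors in which every monochromatic path has at most $qst$ vertices.*

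*Proof.* Give the parts distinct vectors in $\{0,\dots,t-1\}^q$, and append to each vector one more coordinate so that its sum is $q(t-1)$. For a vertex $v$, let $a(v)$ be the resulting vector of its part. Let $h(v)<s^{q+1}$ be the number of edges in a longest path that ends at $v$ and stays in its part. Let $b(v)\in\{0,\dots,s-1\}^{q+1}$ list the base-$s$ digits of $h(v)$. Define
$$g(v)=s\,a(v)+b(v)\in\{0,\dots,qst-1\}^{q+1}.$$

Every edge $uv$ satisfies $g_i(u)<g_i(v)$ for some $i$. If $u$ and $v$ lie in different parts, then $a(u)$ and $a(v)$ are distinct and have the same sum, so $a_i(u)<a_i(v)$ for some $i$. If they lie in the same part, acyclicity gives $h(u)<h(v)$, so $b_i(u)<b_i(v)$ for some $i$. In both cases $g_i(u)<g_i(v)$.

Color $uv$ with such an index $i$. Then $g_i$ strictly increases along every path of color $i$. □

**Proof of Theorem 1.** Suppose that $G\to(\overrightarrow{P_n})_{q+1}$, where $G$ is oriented, has $m\ge n-1$ edges and, without loss of generality, has no isolated vertices. Lemma 3.1 partitions $G$ into $K=O(\sqrt m/\log m)$ sets that are $\ell$-shallow, with $\ell=\lfloor\log4m\rfloor$. Lemma 3.2, with $s=\lceil\ell^{1/(q+1)}\rceil$ and $t=\lceil K^{1/q}\rceil$, shows that $n\le qst$. Thus
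$$n^{2q}=O\big(K^2\ell^{2q/(q+1)}\big)=O\big(m(\log m)^{-2/(q+1)}\big).$$
Since $m\ge n-1$, the theorem follows. □

## 4 Upper bound

We isolate one property of random tournaments. We then show that a tournament with this property and no long monochromatic path has few vertices.

### 4.1 Pseudorandom tournaments

For a positive integer $k$, call a tournament *$k$-dense* if $e(A,B)>|A||B|/4$ for all disjoint sets $A,B$ with $|A|=|B|\ge k$. This is essentially the pseudorandomness condition of [3], and its verification is standard.

**Claim 4.1.** *With high probability, $T_N$ is $\lceil32\ln N\rceil$-dense.*

*Proof.* Let $A,B$ be disjoint sets of size $a\ge32\ln N$. Then $e(A,B)$ is binomial with parameters $a^2$ and $1/2$. By Hoeffding's inequality [7], it is at most $a^2/4$ with probability at most $e^{-a^2/8}\le N^{-4a}$. There are at most $N^{2a}$ such pairs, and $\sum_{a\ge1}N^{-2a}=o(1)$. □

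### 4.2 Counting vertices in cubes

**Lemma 4.2.** *Suppose that a $k$-dense tournament on $N$ vertices has an edge coloring with $q+1$ colors and no monochromatic $\overrightarrow{P_n}$. Then $N=O\big(n(\sqrt k+\log n)\big)$ if $q=1$, and $N=O\big(n^qk^{1/(q+1)}\big)$ if $q\ge2$.*

*Proof.* Put $d=q+1$, and let $L$ be the power of two with $n\le L<2n$. For each color $i$, apply Lemma 2.2 to the spanning subgraph formed by the edges of that color. Let $F_i$ be the resulting forest, and let $f_i(v)<L$ be the depth of $v$ in it. Place each vertex $v$ at the point
$$f(v)=(f_1(v),\dots,f_d(v))\in\{0,\dots,L-1\}^d .$$
By the choice of the forests, we have the following.

$(*)$ *If $uv$ is an edge and $f_i(u)\ge f_i(v)$ for all $i$, then $v$ is an ancestor of $u$ in some $F_i$.*

Every two vertices are joined by an edge, and ancestors have strictly smaller depth. So $(*)$ shows that each point holds at most one vertex.

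For each $s\in\{1,2,4,\dots,L\}$, cut the grid into cubes of side $s$, indexed in the natural way by $\{0,\dots,L/s-1\}^d$. Call a cube of side $s$ *heavy* if it holds at least $k+4ds$ vertices, and *light* otherwise. Two cubes of side $s$ lie on the same *diagonal* if their indices differ by a multiple of $(1,\dots,1)$.

We claim that *a diagonal contains at most one heavy cube.* If it contains two, choose sets $A$ and $B$ of exactly $k+4ds$ vertices from the higher and the lower cube, respectively. Fix $u\in A$. By $(*)$, every out-neighbor of $u$ in $B$ is an ancestor of $u$ in one of the $d$ forests. In each forest $B$ occupies at most $s$ depths, and $u$ has at most one ancestor at each depth. Hence
$$e(A,B)\le ds|A|\le|A||B|/4,$$
contrary to $k$-density.

Every diagonal contains an index with a zero coordinate. The claim therefore shows that there are at most $d(L/s)^q$ heavy cubes of side $s$.

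Assign each vertex to the largest light cube containing it. Such a cube exists, since cubes of side $1$ are light. If its side is $s<L$, then it is one of the $2^d$ subcubes of a heavy cube of side $2s$. So the number of cubes of side $s$ that are assigned vertices is at most
$$2^d\cdot d\left(\frac{L}{2s}\right)^q=2d\left(\frac Ls\right)^q,$$
and this bound is trivial for $s=L$. Each of these cubes is light, so it holds at most $\min\{s^d,k+4ds\}\le\min\{s^d,k\}+4ds$ vertices. Summing over $s=1,2,4,\dots,L$ gives
$$N\le2dL^q\Big(\sum_s\min\{s,\,ks^{-q}\}+4d\sum_ss^{1-q}\Big). \tag{4.1}$$
Splitting the first sum at $s=k^{1/d}$ bounds it by two geometric series, each at most $2k^{1/d}$. The second sum equals $1+\log L$ if $q=1$, and is at most $2$ if $q\ge2$. The lemma follows. □

**Proof of Theorem 2.** It suffices to treat $N=\lceil Cn^q\lambda\rceil$, since a larger random tournament contains a random tournament of this order. For any fixed $C$ and large $n$ we have $N\le n^{q+1}$. By Claim 4.1, $T_N$ is then $k$-dense with high probability, where $k\le33(q+1)\log n$.

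If such a tournament has a $(q+1)$-coloring with no monochromatic $\overrightarrow{P_n}$, then Lemma 4.2 gives $N\le C'n^q\lambda$, where $C'$ depends only on $q$. Choosing $C>C'$ rules this out. Finally, $T_N$ has $\binom N2\le C^2n^{2q}\lambda^2$ edges. □

## 5 Concluding remarks and open problems

For $q=1$, Theorem 2 recovers the bound of [2] but not the sharper bound $O(n^2\log n)$ of [3]. The loss lies in the second sum of (4.1), to which every scale contributes equally when $q=1$. It would be interesting to know whether a more careful choice of the two forests removes it. We have also not reproved the asymmetric statement [2, Theorem 3].

Apart from density, Lemma 4.2 uses only that every two vertices are joined by an edge. It therefore applies, with $k=1$, to the digraph containing all edges in both directions. For $q\ge2$ this gives the bound $O(n^{2q})$ of [2, Proposition 5] for hosts with antiparallel edges, again without Raynaud's theorem.
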